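\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{nummer}{ }[section]
\newtheorem*{mainthm}{\sc Main Theorem}
\newtheorem{prp}[nummer]{\sc Proposition}
\newtheorem{lem}[nummer]{\sc Lemma}
\newtheorem{defi}[nummer]{\sc Definition}
\newtheorem{problem}{\sc Problem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\sh}{\operatorname{sh}}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{center}
{\Large\sc Exactly $n$ $Q$-points and a large continuum}
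\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small {\bf Abstract.}
Halbeisen, Horvath and \"Ozalp constructed, for each $n\in\omega$, a model of
$\mathfrak c=\aleph_2$ with exactly $n$ $Q$-points. We remove the restriction on
the continuum. For every $n\in\omega$, every regular $\lambda\geq\aleph_2$ and
every $\kappa\geq\lambda$ of uncountable cofinality, it is consistent that
$\mathfrak b=\mathfrak d=\lambda$, $\mathfrak c=\kappa$ and there are exactly $n$
$Q$-points. No other values of $\mathfrak b=\mathfrak d$ and $\mathfrak c$ are
compatible with finitely many $Q$-points.}
\end{quote}

\begin{quote}
{\small {\bf key-words\/}: $Q$-point, Ramsey ultrafilter, Mathias forcing, Laver
property, large continuum, idempotents\\
{\bf 2010 Mathematics Subject Classification\/}: {\bf 03E35} 03E17 03E05}
\end{quote}

\section{Introduction}

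Ultrafilters are non-principal, live on $\omega$, and are counted up to
isomorphism. An ultrafilter $E$ is a \emph{$Q$-point} if it contains a selector
for every partition of $\omega$ into finite intervals. It is \emph{rapid} if for
every $f\in{}^\omega\omega$ some $e\in E$ satisfies $|e\cap f(k)|\leq k$ for all
$k$. Ramsey ultrafilters are $Q$-points, and $Q$-points are rapid. See
Blass~\cite{blass} for background.

Miller~\cite{miller} proved that there may be no $Q$-points. Building on the
model of Halbeisen, Horvath and Shelah~\cite{HHS} with a unique $Q$-point,
Halbeisen, Horvath and \"Ozalp~\cite{HHO} showed that every finite number is
possible (see also Mildenberger~\cite{mildenberger}). Horvath and
\"Ozalp~\cite{HO} then proved that the number of $Q$-points is finite,
$2^{\mathfrak d}$ or $2^{\mathfrak c}$. The models just mentioned come from
countable support iterations and satisfy $\mathfrak c=\aleph_2$. Judah and
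Shelah~\cite{JS} obtained a model with no rapid filters and a large continuum by
adding random reals. This does not increase $\mathfrak d$, and it is of no help
for a positive number of $Q$-points: in a random extension, each of the many
ultrafilters extending a ground model $Q$-point is a $Q$-point.

We show that every finite number of $Q$-points is consistent with arbitrarily
large $\mathfrak b=\mathfrak d$ and $\mathfrak c$. As in~\cite{HHO}, we iterate
the $n$-dimensional restricted Mathias forcing of Shelah and Spinas~\cite{SS},
and the final argument that excludes further $Q$-points follows~\cite{HHS,HHO}.
We use an iteration with countable supports and ground model stems, in which an
extension lengthens only finitely many of the old stems. This scheme is due to
Shelah~\cite{shelah}; it is related to the iterations of Fuchino, Shelah and
Soukup~\cite{FSS} and to iterations of Prikry-type forcings~\cite{gitik}.

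Two things have to be done. In Section~\ref{sec:iteration} we show that all
tails of the iteration have the Laver property. In Section~\ref{sec:filters} we
find the Ramsey ultrafilters that keep the iteration going. This is the main
difficulty, since the intermediate models may have a large continuum and contain
no Cohen reals. We solve it with idempotents in a compact semigroup of stopping
rules, in the spirit of the Galvin--Glazer proof of Hindman's theorem. The
$Q$-points are counted in Section~\ref{sec:counting}.

\section{Long Iterations of Restricted Mathias Forcing}\label{sec:iteration}

\begin{mainthm}
Assume \textsf{GCH}. Let $n\in\omega$, let $\lambda\geq\aleph_2$ be regular, and
let $\kappa\geq\lambda$ be a cardinal of uncountable cofinality. In some
cofinality-preserving forcing extension, $\mathfrak b=\mathfrak d=\lambda$,
$\mathfrak c=\kappa$, and there are exactly $n$ $Q$-points. All of them are
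Ramsey, and if $n=0$, there is no rapid ultrafilter.
\end{mainthm}

None of the hypotheses on $\lambda$ and $\kappa$ can be dropped. Indeed,
$\mathfrak b$ is regular, $\cf(\mathfrak c)>\omega$, and $\mathfrak d=\aleph_1$
implies that there are $2^{\mathfrak c}$ $Q$-points (Mill\'an~\cite{millan}).

From now on $n\geq1$ is fixed, and congruences are modulo $n$. The model without
$Q$-points will be a variant of the construction for $n=1$. For $s\subseteq\omega$,
let $s(0)<s(1)<\dots$ enumerate $s$. We put $\max\emptyset=-1$ and write
$s\sqsubseteq t$ if $s$ is an initial segment of $t$.

\begin{defi}
A set $s\subseteq\omega$ is \emph{admissible} if $s(k)\equiv k$ for all $k<|s|$.
A \emph{stem} is a finite admissible set. For a filter $\F$ containing the
cofinite sets, $\F^i$ is the filter generated by $\F$ and $\{x:x\equiv i\}$. We
call $\F$ \emph{$n$-selective} if each $\F^i$ is an ultrafilter and every sequence
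$\langle B^m:m\in\omega\rangle$ in $\F$ has a \emph{diagonal}, i.e., a set
$D\in\F$ with $D\setminus(m+1)\subseteq B^m$ for all $m\in D$.

For such $\F$, the forcing $\MM(\F)$ consists of the pairs $\langle s,A\rangle$
with $s$ a stem and $A\in\F$. We let $\langle t,B\rangle\leq\langle s,A\rangle$ if
$s\sqsubseteq t$, $t\setminus s\subseteq A$ and $B\subseteq A$. The union of the
stems in the generic filter is denoted by $\ell$.
\end{defi}

Under \textsf{CH}, $n$-selective filters exist by the usual recursion. If $\F$ is
$n$-selective, then $\F=\bigcap_{i<n}\F^i$ and the $\F^i$ are Ramsey. They are
pairwise non-isomorphic: given a permutation $\pi$, consider a diagonal of the
sets $\omega\setminus\{\pi(m),\pi^{-1}(m)\}$. Thus $\MM(\F)$ is the forcing used
in~\cite{HHO}. By \cite[Lemma~1.15]{SS} it has \emph{pure decision}: for every
statement and every stem $s$, some $\langle s,A\rangle$ decides the statement.
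The set $\ell$ is almost contained in every member of $\F$. Hence the function
sending $x$ to the second element of $\ell$ above $x$ dominates the ground model.

A \emph{width} is a non-decreasing unbounded $h:\omega\to\omega\setminus\{0\}$. An
\emph{$h$-slalom} is a sequence $S$ of sets with $|S(j)|\leq h(j)$. It
\emph{captures} $g$ if $g(j)\in S(j)$ for all $j$, and it \emph{covers} a slalom
$T$ if $T(j)\subseteq S(j)$ for all $j$. For a non-decreasing $f$ with
$f(x)\geq x$, two numbers $x,y$ are \emph{$f$-close} if $x\leq f(y)$ and
$y\leq f(x)$. Two sets $A,B$ are \emph{$f$-far} if only finitely many pairs in
$A\times B$ are $f$-close.

The next lemma is essentially contained in~\cite{HHS,HHO}.

\begin{lem}\label{lem:mathias}
Let $\F$ be $n$-selective.
\begin{enumerate}[label=(\alph*)]
\item Let $\dot g$ be forced to be bounded by a ground model function. For every
width $h$ and stem $s$, there are $A\in\F$ and an $h$-slalom $S$ such that
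$\langle s,A\rangle$ forces that $S$ captures $\dot g$.
\item Let $C\subseteq\omega$ be in the extension, and let
$|C\cap[\ell(k),\ell(k+1))|\leq b(k)$ for all $k$, with $b$ in the ground model.
Then for some ground model $f$, almost every element of $C$ is $f$-close to an
element of $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $k_i$ be the least $j$ with $h(j)\geq2^i$. Choose $B^m\in\F$ such that
$\langle t,B^m\rangle$ decides $\dot g\rs k_{m+2}$ for all stems $t\subseteq m+1$.
Let $A$ be a diagonal above $\max s$ such that $\langle s,A\rangle$ decides
$\dot g\rs k_1$. Below $\langle s,A\rangle$, the value of $\dot g\rs k_{i+1}$
depends only on which of the first $i$ elements of $A$ belong to $\ell$. So there
are at most $2^i\leq h(j)$ possible values of $\dot g(j)$ for
$k_i\leq j<k_{i+1}$.

(b) Fix a condition $\langle s,A_0\rangle$ and names $\dot x_{k,j}$, $j<b(k)$, for
numbers in $[\ell(k),\ell(k+1))$ that exhaust $C$ in this interval. For each stem
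$u$ of length $k+2$, choose $B_u\in\F$ such that $\langle u,B_u\rangle$ decides
each $\dot x_{k,j}$, with value $x_j(u)$. For a stem $t$ of length $k+1$, the
function $y\mapsto x_j(t\cup\{y\})$ is either equal to a constant $e(t,j)$ on a set
in $\F^{k+1}$, or tends to infinity along $\F^{k+1}$. Choose $B^m\in\F$ inside all
$B_u$ with $u\subseteq m+1$ such that, for all $t\subseteq m+1$, all $j$ and all
$y\in B^m$ for which it is defined, $x_j(t\cup\{y\})$ equals $e(t,j)$ in the first
case and exceeds $m$ in the second. Let $A\subseteq A_0$ be a diagonal. Let $f(m)$
exceed $\min(A\setminus(m+1))$ and all $e(t,j)$ with $t\subseteq m+1$.

Suppose that $\langle s,A\rangle$ is in the generic filter and $k\geq|s|$. Put
$y=\ell(k+1)$ and $t=\ell\cap y$, and let $m$ be the predecessor of $y$ in $A$.
Then $x_{k,j}=x_j(t\cup\{y\})$. Either this number is $e(t,j)$, and so is
$f$-close to $\ell(k)$, or it lies between $m$ and $y$, and so is $f$-close to $y$.
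\end{proof}

\begin{defi}\label{def:iteration}
Work in a model $\W$ of \textsf{CH}. Suppose that for each $\gamma<\alpha$ we have
$\PP_\gamma$ and a $\PP_\gamma$-name $\dot\F_\gamma$ for an $n$-selective filter.
A condition $p\in\PP_\alpha$ is a function on a countable subset of $\alpha$ with
$p(\gamma)=\langle s^p_\gamma,\dot A^p_\gamma\rangle$. Here $s^p_\gamma$ is a stem
(not a name for one), and the \emph{pure part}
$\dot A^p_\gamma\subseteq\omega\times\PP_\gamma$ is a name for a member of
$\dot\F_\gamma$. We let $q\leq p$ if
\begin{itemize}
\item $\dom q\supseteq\dom p$, and $q\rs\gamma$ forces $q(\gamma)\leq p(\gamma)$ in
$\MM(\dot\F_\gamma)$ for all $\gamma\in\dom p$,
\item $s^q_\gamma=s^p_\gamma$ for all but finitely many $\gamma\in\dom p$.
\end{itemize}
A \emph{skeleton} is a function from a countable subset of $\alpha$ to the stems,
and $\sk(p)=\langle s^p_\gamma:\gamma\in\dom p\rangle$. A skeleton \emph{extends}
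another if it contains it as a function. A \emph{variant} of a skeleton $c$ has the
same domain as $c$ and differs from it at finitely many places.
\end{defi}

Restriction projects $\PP_\alpha$ onto $\PP_\beta$ for $\beta\leq\alpha$, and
$\PP_{\gamma+1}$ is equivalent to $\PP_\gamma*\MM(\dot\F_\gamma)$. We write $G$ for
the generic filter, $G_\beta=G\cap\PP_\beta$, $\W_\beta=\W[G_\beta]$, and
$\ell_\gamma$ for the real added at $\gamma$. When a name is used as a pure part,
it is replaced by $\omega$ wherever it fails to denote a member of $\F_\gamma$. In
$\W_\beta$, a \emph{$\beta$-tail for $c$} is a condition $r\in\PP_\alpha$ with
$r\rs\beta\in G_\beta$ whose skeleton on $[\beta,\alpha)$ is $c\rs[\beta,\alpha)$.
We use three facts throughout.

\begin{enumerate}[label=(F\arabic*)]
\item If $\sk(p)\cup\sk(q)$ is a function, then intersecting the pure parts gives a
common extension $p\wedge q$ with this skeleton. In particular, $p$ can be
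strengthened to have any skeleton that extends $\sk(p)$. Also, finitely many
$\beta$-tails for $c$ have a common extension which is a $\beta$-tail for $c$.
\item Suppose that the skeleton of some member of $G$ extends a variant of $\sk(r)$,
and that $s^r_\gamma\sqsubseteq\ell_\gamma$ and
$\ell_\gamma\setminus s^r_\gamma\subseteq A^r_\gamma$ for all $\gamma\in\dom r$.
Then $r\in G$.
\item If $p\in\PP_\beta$ forces that $\dot r$ is a $\beta$-tail for $c$, then $p$
can be continued on $[\beta,\alpha)$, with skeleton $c\rs[\beta,\alpha)$, to a
condition that forces $\dot r\in G$.
\end{enumerate}

For (F2), take $q\in G$ below the given member of $G$ that forces the hypothesis
and satisfies $s^r_\gamma\sqsubseteq s^q_\gamma$ for all $\gamma\in\dom r$. Every
extension of $q$ is compatible with $r$, as we see by intersecting the pure parts.
For (F3), use at each coordinate a name for the pure part of $\dot r$ and apply (F2).

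Let $D\subseteq\PP_\alpha$ be open. We call $D$ \emph{rich} if every skeleton
extends to the skeleton of a member of $D$. Rich sets are dense by (F1). A skeleton
$c$ is \emph{saturated} for $D$ if, whenever the skeleton of a member of $D$ extends
a variant $\sigma$ of $c$, some member of $D$ has skeleton $\sigma$. By (F1),
extensions of saturated skeleta are saturated.

\begin{lem}\label{lem:saturation}
Every skeleton extends to one that is saturated for countably many given open sets.
Moreover, if $c$ is saturated for $D$, then:
\begin{enumerate}[label=(\alph*)]
\item If $D$ is dense, a countable set of members of $D$ with domain $\dom c$ is
predense below every condition whose skeleton extends $c$.
\item If $D$ is rich, every variant of $c$ is the skeleton of a member of $D$, and
every condition in $\PP_\beta$ whose skeleton extends $c\rs\beta$ forces that $D$
contains a $\beta$-tail for $c$.
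\end{enumerate}
\end{lem}

\begin{proof}
Build skeleta $c_0\subseteq c_1\subseteq\dots$, treating at each step, by
bookkeeping, one open set $D$ and one finite modification. If the skeleton of some
$r\in D$ extends the modified $c_j$, let $c_{j+1}$ be $c_j$ together with the part
of $\sk(r)$ outside $\dom c_j$. By (F1), the union is saturated.

For (a), choose $r_\sigma\in D$ with skeleton $\sigma$ for each variant $\sigma$ of
$c$ for which this is possible. If $q\in D$ lies below a condition whose skeleton
extends $c$, then $\sigma=\sk(q)\rs\dom c$ is such a variant, and $q$ is compatible
with $r_\sigma$. In (b), all $r_\sigma$ exist. Any extension of the given condition
in $\PP_\beta$ is compatible with $r_\sigma\rs\beta$ for some $\sigma$ that agrees
with $c$ on $[\beta,\alpha)$.
\end{proof}

By (a), $\PP_\alpha$ preserves $\omega_1$, and if $\cf\alpha>\omega$, every real of
$\W_\alpha$ lies in some $\W_\beta$ with $\beta<\alpha$. By \textsf{CH}, the
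$\Delta$-system lemma and (F1), $\PP_\alpha$ has the $\aleph_2$-c.c. \emph{Hence
$\PP_\alpha$ preserves all cofinalities, whatever $\alpha$ is.}

The following is a version of the Prikry property (cf.~\cite{gitik}).

\begin{lem}\label{lem:prikry}
For every statement $\phi$, the set of conditions that decide $\phi$ is rich.
\end{lem}

\begin{proof}
Extend a given skeleton to some $c$ that is saturated for $\{r:r\Vdash\phi\}$ and
for $\{r:r\Vdash\neg\phi\}$. For $\gamma\in\dom c$, let $\psi^+_\gamma$ say that
some $(\gamma+1)$-tail for $c$ forces $\phi$, and define $\psi^-_\gamma$ likewise
for $\neg\phi$. By pure decision, there is $p$ with skeleton $c$ such that each
$p(\gamma)$ is forced to decide $\psi^+_\gamma$ and $\psi^-_\gamma$. Choose
$q\leq p$ deciding $\phi$ for which
$\sup\{\gamma+1:\gamma\in\dom c,\ s^q_\gamma\neq c(\gamma)\}$ is least. Say
$q\Vdash\phi$. We claim that $\sk(q)$ extends $c$.

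Otherwise, let $\gamma$ be the largest coordinate in $\dom c$ with
$s^q_\gamma\neq c(\gamma)$. By saturation, some $r\Vdash\phi$ has skeleton
$\sk(q)\rs\dom c$. Put $q'=q\wedge r$. Then $q'\rs(\gamma+1)$ forces
$\psi^+_\gamma$, as witnessed by $r$. Since $p(\gamma)$ decides $\psi^+_\gamma$, the
condition $q'\rs\gamma$ followed by $p(\gamma)$ forces it too. Continue this
condition by (F3), and intersect its pure parts above $\gamma$ with those of $p$.
The result extends $p$, forces $\phi$, and has the stems of $c$ from $\gamma$ on.
This contradicts the choice of $q$.
\end{proof}

\begin{prp}\label{prp:laver}
Let $\beta\leq\alpha$ and let $h$ be a width. Let $\dot f$ be a $\PP_\beta$-name and
$\dot g$ a $\PP_\alpha$-name for elements of ${}^\omega\omega$, with $\dot g$ forced
to be pointwise at most $\dot f$. Then the set of $q\in\PP_\alpha$ that force, for
some $\PP_\beta$-name $\dot S$, that $\dot S$ is an $h$-slalom capturing $\dot g$
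is rich.
\end{prp}

\begin{proof}
We use induction on $\alpha$, for all $\beta$, $h$, $\dot f$ and $\dot g$. The case
$\alpha=\beta$ is trivial. A slalom $T$ with $T(j)\subseteq f(j)+1$ is itself coded
by a function with a bound in $\W_\beta$. So the proposition implies its own version
for covering such an $h$-slalom by an $h^2$-slalom from $\W_\beta$. Fix a skeleton
$a$.

If $\alpha=\gamma+1$, we may assume $\gamma\in\dom a$. Apply
Lemma~\ref{lem:mathias}(a) in $\W_\gamma$, with the stem $a(\gamma)$ and the width
$\lfloor\sqrt h\rfloor$, and cover the resulting slalom by the induction hypothesis.
If $\cf\alpha>\omega$, Lemma~\ref{lem:saturation}(a) gives $c\supseteq a$ and
$\delta\in[\beta,\alpha)$ with $\dom c\subseteq\delta$ such that conditions whose
skeleton extends $c$ force $\dot g$ to equal a fixed $\PP_\delta$-name. Again the
induction hypothesis applies.

So let $\beta=\delta_0<\delta_1<\dots$ be cofinal in $\alpha$. Put
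$h_0=\lfloor(h-1)^{1/3}\rfloor$ and $h_1=\max(h_0,1)$. We extend $a$ three times.
The objects defined in $\W_{\delta_k}$ exist whenever $G_{\delta_k}$ contains a
condition whose skeleton extends the current skeleton below $\delta_k$; otherwise we
give them trivial values.

First, let $c_0\supseteq a$ be saturated for the sets of conditions deciding
$\dot g(j)=v$, for $j,v\in\omega$. By Lemmata~\ref{lem:prikry}
and~\ref{lem:saturation}(b), each of these statements is decided by a
$\delta_k$-tail for $c_0$. By (F1), for each $j$ there is a unique
$g_k(j)\leq f(j)$ such that some $\delta_k$-tail for $c_0$ forces
$\dot g(j)=g_k(j)$. This defines $g_k\in\W_{\delta_k}$.

Second, apply the induction hypothesis to $\delta_k$, $\delta_{k+1}$ and $g_{k+1}$.
By Lemma~\ref{lem:saturation}(b), there is $c_1\supseteq c_0$ such that for each
$k$ we can choose in $\W_{\delta_k}$ an $h_1$-slalom $T_k$ with
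$T_k(j)\subseteq f(j)+1$, and a $\delta_k$-tail $r_k$ for $c_1$, such that $T_k$
captures $g_{k+1}$ if $r_k\in G$.

Third, apply the induction hypothesis to $\beta$, $\delta_k$ and $T_k$. By
Lemma~\ref{lem:saturation}(a), there are $c\supseteq c_1$ and $\PP_\beta$-names
$\dot S_i$, $i\in\omega$, for $h_1^2$-slaloms such that conditions with skeleton $c$
force each $T_k$ to be covered by some $S_i$. In $\W_\beta$, define the $h$-slalom
\[S(j)=\{g_0(j)\}\cup\bigcup_{i<h_0(j)}S_i(j).\]

In $\W_{\delta_k}$, choose $\theta_k\geq k$ with $T_k(j)\subseteq S(j)$ for all
$j\geq\theta_k$, and a $\delta_k$-tail $r'_k\leq r_k$ for $c$ that forces
$\dot g\rs\theta_k=g_k\rs\theta_k$. Let $q$ have skeleton $c$, and let its pure part
at $\gamma$ be the intersection of the pure parts of the finitely many $r'_k$ with
$\delta_k\leq\gamma$. If $q\in G$, then all $r'_k$ are in $G$ by (F2). Given $j$, let
$k$ be least with $j<\theta_k$. Then $g(j)=g_k(j)$. If $k=0$, this is in $S(j)$. If
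$k>0$, it is in $T_{k-1}(j)\subseteq S(j)$.
\end{proof}

\section{Ramsey Ultrafilters at Every Stage}\label{sec:filters}

Let $\Lambda=\kappa+\lambda$ (ordinal sum). We now choose the filters $\F_\alpha$,
$\alpha<\Lambda$. An auxiliary order prescribes which of them extend which.

\begin{defi}
A \emph{coherent order} on an ordinal is a transitive relation $\lhd$, contained in
$<$, on $0$ and the limit ordinals below it, with the following property. For each
limit $\alpha$, the set $\{\delta:\delta\lhd\alpha\}$ of \emph{predecessors} of
$\alpha$ contains $0$, is linearly ordered by $\lhd$, is closed in $\alpha$, and is
cofinal in $\alpha$ if $\cf\alpha>\omega$.
\end{defi}

To get $n\geq1$ $Q$-points, we take the usual order. To get none, we first perform
the standard forcing for a square sequence avoiding a stationary set.

\begin{lem}\label{lem:square}
In a cofinality-preserving extension with no new ${<}\lambda$-sequences of ordinals,
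there are a coherent order on $\Lambda$ and a stationary set $\mathcal S\subseteq\lambda$
of ordinals of cofinality $\omega_1$ such that $\kappa+\xi$ is $\lhd$-maximal for all
$\xi\in\mathcal S$.
\end{lem}

\begin{proof}
A condition is a coherent order on $\eta+1$, for some limit $\eta<\lambda$, with some
maximal points of cofinality $\omega_1$ marked. Conditions are ordered by
end-extension. This forcing has size $\lambda$ and is ${<}\lambda$-strategically
closed: at even and limit stages, add an unmarked top point ($\eta+\omega$ or the
supremum) whose predecessors are $0$ and the top points added at earlier such stages.
Playing $\omega_1$ rounds that decide larger and larger elements of a given club, and
then marking the supremum, shows that the set $\mathcal S$ of marked points is
stationary. Copy the generic order to the limit ordinals in $(\kappa,\Lambda)$, with
root $0$, and use the usual order up to $\kappa$.
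\end{proof}

Fix a coherent order on $\Lambda$. To each $0<\alpha<\Lambda$ with
$\cf\alpha\leq\omega$ we assign a \emph{ladder} $\langle\alpha_k:k\in\omega\rangle$.
If $\alpha=\beta+1$, let $\alpha_k=\beta$ for all $k$. If $\alpha$ is a limit of its
predecessors, take an increasing cofinal sequence of predecessors. Otherwise $\alpha$
has a largest predecessor $\delta$. We then call $\delta+1$ the \emph{anchor} of
$\alpha$ and take an increasing cofinal sequence above the anchor.

\begin{defi}
For a countable $X\subseteq\Lambda$, let $\tp(X)$ be the least $\alpha$ with
$X\subseteq\alpha$. A \emph{limit point} of $X$ is a limit ordinal $\delta$ in which
$X\cap\delta$ is cofinal. We call $X$ \emph{closed} if
\begin{enumerate}[label=(C\arabic*)]
\item $X$ contains the ladder, and the anchor if there is one, of each of its limit
points,
\item for each $\gamma\in X$, either $\tp(X\cap\gamma)=\gamma$ or the predecessors of
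$\gamma$ in $X$ are cofinal in $X\cap\gamma$.
\end{enumerate}
\end{defi}

Initial segments of closed sets are closed.

\begin{lem}\label{lem:closed}
Add a function $t:\Lambda\to\omega$ with countable conditions, and remove the first
$t(\delta)$ terms from the ladder of each limit $\delta$. Then, whenever
$0<\alpha<\Lambda$ and $\cf\alpha\leq\omega$, every countable subset of $\alpha$ is
contained in a closed set with top $\alpha$.
\end{lem}

\begin{proof}
Let $t_0$ be a condition. Let $N$ be a countable elementary submodel of a large
$H(\chi)$ containing $t_0$, $\alpha$, the given set, $\lhd$ and the ladders. For
$\xi\leq\alpha$, let $\xi^*$ be the least ordinal in $N\setminus\xi$. If
$\xi\notin N$, then $\cf\xi^*>\omega$. Put
$Y=\{\xi<\alpha:\xi\in N\text{ or }\xi\lhd\xi^*\}$. We note two properties.

(1) \emph{If $N\cap\alpha\subseteq X\subseteq Y$ and $\cf\xi^*>\omega$, then the
predecessors of $\xi^*$ in $X\cap\xi$ are cofinal in $X\cap\xi$.} Indeed, let
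$\eta\in X\cap\xi$. If $\eta^*=\xi^*$, then $\eta\lhd\xi^*$. If $\eta^*<\xi^*$, then
$N\cap\xi$ contains a predecessor of $\xi^*$ above $\eta^*$.

(2) \emph{If $\xi\lhd\delta$ and $\delta\in Y\setminus N$, then $\xi\in Y$.} Indeed,
$\xi\lhd\delta^*$, and we may assume $\xi<\xi^*<\delta^*$. The supremum of the
predecessors of $\delta^*$ below $\xi^*$ is in $N$, so it equals $\xi^*$. Hence
$\xi^*\lhd\delta^*$ and $\xi\lhd\xi^*$.

By (1), a limit point $\delta\notin N$ of $Y$ belongs to $Y$ and is a limit of its
predecessors. So it has no anchor, and by (2) its ladder, if $\cf\delta=\omega$, lies
in $Y$. The ladder and anchor of a limit point in $N$ lie in $N$.

By induction on $\beta\leq\alpha$, every countable $Z\subseteq Y\cap\beta$ is contained
in a countable $Z'\subseteq Y\cap\beta$ that almost contains the ladder of each of its
limit points. Only the case where $\beta$ is a limit point of $Z$ needs an argument.
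Take such sets $Z'_k\subseteq\beta_k$ for $Z\cap\beta_k$, put $\beta_{-1}=0$, and let
$Z'=\{\beta_k:k\in\omega\}\cup\bigcup_k(Z'_k\setminus\beta_{k-1})$.

Let $X$ be such a set for $Z=N\cap\alpha$. Its countably many limit points outside $N$
are not in $\dom t_0$, so some extension of $t_0$ forces (C1). For (C2), let
$\gamma\in X$. If $\gamma\in N$ and $\cf\gamma\leq\omega$, then
$\tp(X\cap\gamma)=\gamma$. Otherwise $\cf\gamma^*>\omega$, and $\gamma=\gamma^*$ or
$\gamma\lhd\gamma^*$, so (1) applies.
\end{proof}

Let $\V$ be the model obtained so far. In $\V$, choose an $n$-selective filter $\F_0$.
For each limit $\alpha$ of cofinality $\omega$, choose a representative in each class
of variants among the skeleta whose domain is the ladder of $\alpha$. For a skeleton
$c$ defined on this ladder, let $c^*$ be the representative of its restriction to the
ladder. For $\alpha=\beta+1$, let $c^*(\beta)=\emptyset$.

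\begin{defi}
Let $0<\alpha<\Lambda$ and $\cf\alpha\leq\omega$. Let $c$ be a skeleton and $z$ a
family of infinite admissible sets, both defined on the ladder and the anchor of
$\alpha$. Put $d(-1)=-1$. Let $x(k)$ be the least element of $z_{\alpha_k}$ that is
congruent to $k$ and larger than $d(k-1)$ and $\max c^*(\alpha_k)$. If $\alpha$ has no
anchor, let $d(k)=x(k)$. If it has the anchor $a$, let $d(k)=\sh(x(k))$, where $\sh(m)$
is the second element of $z_a$ above $m$ that is congruent to $m$. The admissible set
$d^z=\{d(k):k\in\omega\}$ is the \emph{clock} of $z$.

Let $m(c)$ be the largest number occurring in a stem $c(\gamma)$, where $\gamma$ is the
anchor or a point of the ladder with $c(\gamma)\neq c^*(\gamma)$; let $m(c)=-1$ if there
is none. We call $d(k)$ \emph{late} for $c$ if $d(k-1)\geq m(c)$.
\end{defi}

All skeleta of members of $G_\alpha$ that are defined on the ladder give the same $c^*$.
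So $\bar\ell=\langle\ell_\gamma:\gamma<\alpha\rangle$ has a well-defined clock
$d_\alpha\in\W_\alpha$. Note that $d_{\beta+1}=\ell_\beta$, and that in this case the
late elements are those outside $c(\beta)$.

Let $\mathbb R$ be the set of continuous maps $\Phi$ from the space of infinite
admissible sets to itself with $\Phi(d)\subseteq d$ for all $d$. Put $\Phi'\leq\Phi$ if
$\Phi'(d)\subseteq^*\Phi(d)$ for all $d$. Continuous maps and clopen sets are
reinterpreted in extensions through their codes, and this order is absolute. The poset
$\mathbb R$ has size $\aleph_1$. It is $\sigma$-closed: for a decreasing sequence
$\langle\Phi_j\rangle$, let $\Phi(d)(k)$ be the least element of
$\bigcap_{j\leq k}\Phi_j(d)$ that is congruent to $k$ and above $\Phi(d)(k-1)$.

Let $H$ add $\Lambda$ Cohen subsets of $\omega_1$ over $\V$ with countable conditions,
and put $\W=\V[H]$. Cofinalities, \textsf{CH} and $\kappa^{\aleph_0}=\kappa$ are
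preserved. A Cohen subset of $\omega_1$ adds a generic filter for every $\sigma$-closed
poset of size $\aleph_1$. So the $\alpha$-th one yields, by a recipe fixed in $\V$, a
filter $H_\alpha\subseteq\mathbb R$ that is generic over $\V[H\rs\alpha]$. In $\W$ we
form the iteration of Definition~\ref{def:iteration}, starting with $\F_0$, where for
$\alpha>0$:
\begin{itemize}
\item if $\cf\alpha\leq\omega$, then $\F_\alpha$ is generated by the cofinite sets and
the sets $\Phi(d_\alpha)$ with $\Phi\in H_\alpha$;
\item if $\cf\alpha>\omega$, then $\F_\alpha$ is generated by
$\bigcup_{\delta\lhd\alpha}\F_\delta$.
\end{itemize}

\begin{prp}\label{prp:selective}
For every $\alpha<\Lambda$, $\PP_\alpha$ forces that $\F_\alpha$ is $n$-selective.
\end{prp}

We prove this by induction on $\alpha$, together with the four lemmata below. So assume
that all of this is known below $\alpha>0$. We have
$\ell_\beta\in\F_{\beta+1}\supseteq\F_\beta$, and
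\begin{equation}\label{eq:coherence}
\delta\lhd\alpha\quad\Longrightarrow\quad\F_{\delta+1}\subseteq\F_\alpha.
\end{equation}
If $\cf\alpha>\omega$, this follows from the induction hypothesis. If $\alpha$ has the
anchor $a$, it follows from $d_\alpha\subseteq\ell_a$. In the remaining case it suffices
to see that $d_\alpha\subseteq^*\ell_\delta$ for all $\delta\lhd\alpha$. This holds by
density, as we can shrink the pure part to $\ell_\delta$ at every $\alpha_k>\delta$.

In particular $\F_0\subseteq\F_\alpha$, and by (C2),
\begin{equation}\label{eq:top}
\F_{\tp(X\cap\gamma)}\subseteq\F_\gamma\quad\text{for closed $X$ and
$\gamma\in X\cap\alpha$.}
\end{equation}
If $\cf\alpha>\omega$, every sequence of reals in $\W_\alpha$ lies in some $\W_\delta$
with $\delta\lhd\alpha$, so the increasing union $\F_\alpha$ is $n$-selective.

\emph{For the rest of this section, $\cf\alpha\leq\omega$, $X$ is a closed set with top
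$\alpha$, and $c$ is a skeleton with domain $X$.} Let $\X_c$ be the product space of all
families $z=\langle z_\gamma:\gamma\in X\rangle$ of infinite admissible sets with
$c(\gamma)\sqsubseteq z_\gamma$. A \emph{state} is a variant $\sigma$ of $c$ with
$c(\gamma)\sqsubseteq\sigma(\gamma)$ for all $\gamma$. Fix finite sets
$X_0\subseteq X_1\subseteq\dots$ with union $X$ such that $X_m$ contains $\alpha_m$ and
the anchor of $\alpha$, if any. The state of $z\in\X_c$ at time $m$ is
\[\sigma_m(z)(\gamma)=\begin{cases}
c(\gamma)\cup(z_\gamma\cap(m+1))&\text{if }\gamma\in X_m,\\
c(\gamma)&\text{otherwise.}\end{cases}\]
Only finitely many states occur at time $m$, and $\sigma_m(z)$ determines
$d^z\cap(m+1)$. We write $\bar\ell$ also for $\bar\ell\rs X$.

\begin{lem}\label{lem:sync}
For $\gamma\in X$ and $m\in\omega$, let $\dot B^m_\gamma$ be a $\PP_\gamma$-name for a
member of $\F_\gamma$. Call $m$ \emph{synchronized} if
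$\ell_\gamma\setminus(c(\gamma)\cup(m+1))\subseteq B^m_\gamma$ for all $\gamma\in X$.
\begin{enumerate}[label=(\alph*)]
\item Some condition with skeleton $c$ forces that $x(k)$ and $d(k)$ are synchronized
whenever $d(k)$ is late.
\item Every condition whose skeleton extends a variant of $c$ forces that almost all
$x(k)$ and $d(k)$ are synchronized. In particular, the synchronized numbers form a set
in $\F_\alpha$.
\item For each $m$ and each state $\sigma$ occurring at time $m$, let $r_{\sigma,m}$ be a
condition with skeleton $\sigma$. Then some condition with skeleton $c$ forces that
$r_{\sigma_m(\bar\ell),m}\in G$ for all late $m\in d_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $\gamma\in X$, let $Z_\gamma$ be the set of $m$ that satisfy the requirement at
all coordinates in $X\cap\gamma$. By (b) for $X\cap\gamma$ and by \eqref{eq:top},
conditions with skeleton $c\rs\gamma$ force $Z_\gamma\in\F_\gamma$. Let $D_\gamma$ be a
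diagonal of $\langle B^m_\gamma:m\in\omega\rangle$. Take the condition with skeleton $c$
whose pure part at $\gamma$ is
\[Z_\gamma\cap D_\gamma\cap\bigcap\{B_\gamma^{x(k)}:\alpha_k<\gamma\}.\]
The last intersection is finite, and $x(k)$ is computed in $\W_{\alpha_k+1}$ from the
fixed $c^*$. If $d(k)$ is late, then $x(k)\in\ell_{\alpha_k}\setminus c(\alpha_k)$, so
$x(k)\in Z_{\alpha_k}\cap D_{\alpha_k}$. This gives the requirement for $x(k)$ below
$\alpha_k$ and at $\alpha_k$. Above $\alpha_k$ it holds by the last intersection.

If there is no anchor, we are done. If $a$ is the anchor, run the same argument with
$B^m_\gamma\cap B^{\sh(m)}_\gamma$ in place of $B^m_\gamma$ for $\gamma>a$. Then a late
$d(k)$ satisfies the requirement above $a$. As $d(k)\in\ell_a\setminus c(a)$, part (a)
for $X\cap(a+1)$ takes care of the remaining coordinates.

(b) Let $\sk(p)$ extend the variant $\sigma$. Part (a), applied to $\sigma$, gives a
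condition compatible with $p$. For large $m$ it makes no difference whether $\sigma$ or
$c$ is used in the requirement. The same applies to every extension of $p$.

(c) Apply (a), letting $B^m_\gamma$ be the intersection of the pure parts at $\gamma$ of
the finitely many $r_{\sigma,m}$. Also shrink the pure part at each $\gamma$ so that it
lies above the least $j$ with $\gamma\in X_j$. Then
$\ell_\gamma\setminus\sigma_m(\bar\ell)(\gamma)=\ell_\gamma\setminus(c(\gamma)\cup(m+1))$
for all $\gamma$ and $m$, and (F2) applies.
\end{proof}

A skeleton $\sigma$ \emph{settles} a statement if some condition with skeleton exactly
$\sigma$ decides it. By (F1), the resulting truth value is unique. In contrast to
Lemma~\ref{lem:prikry}, the next lemma needs no new coordinates.

\begin{lem}\label{lem:clopen}
If $K\subseteq\X_c$ is clopen, then $c$ settles ``$\bar\ell\in K$''.
\end{lem}

\begin{proof}
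Let $\phi$ be this statement. We first show that if $\gamma\in X$ and every state $\tau$
with $\tau(\gamma)\neq c(\gamma)$ settles $\phi$, then so does $c$. Choose witnesses
$r_\tau$, and put $i=|c(\gamma)|$. For $m\equiv i$ above $\max c(\gamma)$ and
$z\in\X_{c\rs\gamma}$, let $\tau_m(z)$ be the following state. Below $\gamma$ it is the
state of $z$ at time $m$, computed with the finite sets fixed for $X\cap(\gamma+1)$. At
$\gamma$ it is $c(\gamma)\cup\{m\}$, and above $\gamma$ it agrees with $c$. The set
$A(z)=\{m:r_{\tau_m(z)}\Vdash\phi\}$ depends continuously on $z$.

By Lemma~\ref{lem:ultra} for $X\cap\gamma$, whose top is below $\alpha$, and by
\eqref{eq:top}, some condition with skeleton $c\rs\gamma$ decides whether
$A(\bar\ell\rs\gamma)\in\F^i_\gamma$. (This is trivial if $X\cap\gamma=\emptyset$.) Say
the answer is positive; the other case is symmetric. Choose the pure part at $\gamma$ so
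that $m=\min(\ell_\gamma\setminus c(\gamma))$ is forced to be in $A(\bar\ell\rs\gamma)$.
By Lemma~\ref{lem:sync}(c) for $X\cap(\gamma+1)$, we can also force, still with skeleton
$c\rs(\gamma+1)$, that $r_{\tau_m(\bar\ell\rs\gamma)}$ is a $(\gamma+1)$-tail for $c$.
By (F3), a condition with skeleton $c$ forces $\phi$.

The same argument applies to any state in place of $c$. So if $c$ does not settle $\phi$,
we can build a sequence of states $\sigma^j$ that do not settle $\phi$, each end-extending
the previous one coordinatewise, in which every coordinate is lengthened infinitely often.
It converges to a point of $\X_c$. As $K$ is clopen, some $\X_{\sigma^j}$ is contained in
$K$ or disjoint from $K$. Then $\sigma^j$ settles $\phi$, a contradiction.
\end{proof}

We come to the central step.

\begin{lem}\label{lem:key}
Let $\dot A_j$, $j\in\omega$, be $\PP_\alpha$-names such that every state settles every
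statement ``$m\in\dot A_j$''. There are $\Phi\in H_\alpha$ and a condition with skeleton
$c$ that forces the following: if $y,y',y''\in\Phi(d_\alpha)$, $y$ is late,
$j\leq y<y',y''$ and $y'\equiv y''$, then $y'\in A_j\Leftrightarrow y''\in A_j$.
\end{lem}

\begin{proof}
Put $u_m(z)=\langle\sigma_m(z),m\rangle$ and
\[\Pi=\{u_m(z):z\in\X_c,\ m\in d^z,\ m\geq m(c)\}.\]
Write $u_m$ for $u_m(\bar\ell)$. Define $v_j\in2^\Pi$ by letting $v_j(\sigma,m)$ be the
truth value with which $\sigma$ settles ``$m\in\dot A_j$''. By Lemma~\ref{lem:sync}(c),
some condition with skeleton $c$ forces that $m\in A_j\Leftrightarrow v_j(u_m)=1$ for all
late $m$ and all $j\leq m$. Call $\Phi\in\mathbb R$ \emph{good} if some condition with
skeleton $c$ forces the conclusion of the lemma with $v_j(u_{y'})=v_j(u_{y''})$ in place
of the equivalence. By (F1), it suffices to find a good $\Phi\in H_\alpha$.

The sequence $\langle v_j\rangle$ is in $\V$, and $\PP_\alpha$ is definable in $\W$ from
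$H\rs\alpha$ and parameters in $\V$. Since $\W$ is a weakly homogeneous extension of
$\V[H\rs\alpha]$, the set of good maps belongs to $\V[H\rs\alpha]$. So it suffices to show
that this set is dense. Fix $\Phi_0\in\mathbb R$.

\medskip\noindent\emph{Rules and their operators.} For $i<n$, an \emph{$i$-rule} is a
function $\rho(m,d)$, continuous in the infinite admissible set $d$, such that $\rho(m,d)$
is an element of $\Phi_0(d)$ above $m$ and congruent to $i$. It induces a map
$T_\rho:2^\Pi\to2^\Pi$: let $T_\rho v(\sigma,m)$ be the truth value with which $\sigma$
settles ``$v(u_{\rho(m,d_\alpha)})=1$''. This is well defined by Lemma~\ref{lem:clopen},
applied to $\sigma$. Put $(\rho*\rho')(m,d)=\rho'(\rho(m,d),d)$. We claim that
\begin{equation}\label{eq:composition}
T_{\rho*\rho'}=T_\rho\circ T_{\rho'}.
\end{equation}
Fix $v\in2^\Pi$. For each $u'=\langle\sigma',m'\rangle\in\Pi$, choose $r_{u'}$ with
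skeleton $\sigma'$ forcing $v(u_{\rho'(m',d_\alpha)})=T_{\rho'}v(u')$. Let
$\langle\sigma,m\rangle\in\Pi$. A condition with skeleton $\sigma$ whose pure parts lie
above $m$ forces $m\in d_\alpha$. Since $m(\sigma)\leq m$, all larger elements $m'$ of
$d_\alpha$ are then late for $\sigma$, and the state at time $m'$ is the same whether it
is computed from $c$ or from $\sigma$. By Lemma~\ref{lem:sync}(c) for $\sigma$, some
condition with skeleton $\sigma$ forces $r_{u_{m'}}\in G$ for all these $m'$. Taking
$m'=\rho(m,d_\alpha)$, we see that it forces
\[v(u_{(\rho*\rho')(m,d_\alpha)})=T_{\rho'}v(u_{\rho(m,d_\alpha)}).\]
This proves \eqref{eq:composition}.

\medskip\noindent\emph{A compact semigroup.} Give the set of all maps $2^\Pi\to2^\Pi$ the
compact topology of pointwise convergence. Let $\mathcal E_i$ be the closure of
$\{T_\rho:\rho\text{ an $i$-rule}\}$, and let $\mathcal E=\bigcup_{i<n}\mathcal E_i$. The
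value $T_\rho v(\sigma,m)$ depends on $\rho$ only through $\rho(m,\cdot)$, and for each
$m$ there are finitely many $\sigma$. Choosing $\rho(m,\cdot)$ separately for each $m$,
we obtain:
\begin{itemize}
\item[$(*)$] If $T\in\mathcal E_i$ and $V_m\subseteq2^\Pi$ is finite for each $m$, there is
an $i$-rule $\rho$ with $T_\rho v(\sigma,m)=Tv(\sigma,m)$ for all
$\langle\sigma,m\rangle\in\Pi$ and $v\in V_m$.
\end{itemize}
Let $T\in\mathcal E$ and $T'\in\mathcal E_i$. By $(*)$, on any given finite subset of
$2^\Pi$ the map $T'$ agrees exactly with $T_{\rho'}$ for some $i$-rule $\rho'$. So on this
subset $T\circ T'$ is approximated by maps $T_\rho\circ T_{\rho'}=T_{\rho*\rho'}$, and
$\rho*\rho'$ is an $i$-rule. Hence $T\circ T'\in\mathcal E_i$. Also, $T\mapsto T\circ T'$
is continuous. Thus $\mathcal E$ is a compact right topological semigroup, and each
$\mathcal E_i$ is a left ideal.

In such a semigroup, every left ideal contains a minimal left ideal, there is a minimal
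right ideal $I$, and the intersection of $I$ with any minimal left ideal is a group
\cite[Section~2.2]{HS}. So there are idempotents $e_i\in I\cap\mathcal E_i$ for $i<n$.
Since $e_{i'}I=I$ by minimality, we have $e_{i'}\circ e_i=e_i$ for all $i,i'<n$.

\medskip\noindent\emph{A good map.} Put $w^i_j=e_iv_j$. By $(*)$, there are $i$-rules
$\rho_i$ such that for all $u=\langle\sigma,m\rangle\in\Pi$, $j\leq m$ and $i,i'<n$,
\[T_{\rho_i}v_j(u)=w^i_j(u)\qquad\text{and}\qquad T_{\rho_i}w^{i'}_j(u)=w^{i'}_j(u).\]
Read the indices $i$ modulo $n$. Define $\Phi(d)=\{y_k:k\in\omega\}$ by $y_0=\rho_0(0,d)$
and $y_{k+1}=\rho_{k+1}(y_k,d)$. Then $\Phi\in\mathbb R$ and $\Phi\leq\Phi_0$. For each
$u=\langle\sigma,m\rangle$, a single condition with skeleton $\sigma$ witnesses the
finitely many displayed equations. By Lemma~\ref{lem:sync}(c), some condition with
skeleton $c$ therefore forces, for $d=d_\alpha$, that
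\[v_j(u_{y_{k+1}})=w_j^{k+1}(u_{y_k})\qquad\text{and}\qquad
w^i_j(u_{y_{k+1}})=w^i_j(u_{y_k})\]
whenever $y_k$ is late, $j\leq y_k$ and $i<n$. For such $k$ and $j$, it follows that
$v_j(u_{y_{k'}})=w_j^{k'}(u_{y_k})$ for all $k'>k$. This value depends only on $k'$ modulo
$n$, and $y_{k'}\equiv k'$. So $\Phi$ is good.
\end{proof}

\begin{lem}\label{lem:ultra}
If $A:\X_c\to\mathcal P(\omega)$ is continuous and $i<n$, then $c$ settles
``$A(\bar\ell)\in\F^i_\alpha$''.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:clopen}, we may apply Lemma~\ref{lem:key} with all $\dot A_j$ naming
$A(\bar\ell)$. Let $y$ be the first late element of $\Phi(d_\alpha)$, and let $y'\equiv i$
be the next element of $\Phi(d_\alpha)$ in this residue class. A condition with skeleton
$c$ forces that $A(\bar\ell)\in\F^i_\alpha$ if and only if $y'\in A(\bar\ell)$. The latter
is a clopen statement about $\bar\ell$, so $c$ settles it.
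\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:selective}]
It remains to treat $\cf\alpha\leq\omega$. Each $\F^i_\alpha$ is a proper filter, since the
sets $\Phi(d_\alpha)$ are infinite and admissible. Let $p\in\PP_\alpha$, and let
$\dot A_j$ be names for subsets of $\omega$. By Lemmata~\ref{lem:prikry},
\ref{lem:saturation} and~\ref{lem:closed}, $\sk(p)$ extends to a skeleton $c$ whose domain
is closed with top $\alpha$ and whose variants settle all statements ``$m\in\dot A_j$''.
The condition given by Lemma~\ref{lem:key} is compatible with $p$. It forces that in each
residue class, $A_0$ contains either almost all or almost none of the elements of
$\Phi(d_\alpha)$. It also forces that if all $A_j$ are in $\F_\alpha$, then the late
elements of $\Phi(d_\alpha)$ form a diagonal of $\langle A_j:j\in\omega\rangle$. By
density, $\F_\alpha$ is $n$-selective.
\end{proof}

\section{Counting the $Q$-Points}\label{sec:counting}

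The model for the Main Theorem is $\W_\Lambda$. All forcings used preserve cofinalities.
Let $f_\gamma(x)$ be the second element of $\ell_\gamma$ above $x$. Then
$f_\gamma\in\W_{\gamma+1}$ dominates $\W_\gamma$.

\begin{lem}
In $\W_\Lambda$ we have $\mathfrak b=\mathfrak d=\lambda$ and $\mathfrak c=\kappa$.
\end{lem}

\begin{proof}
Every real lies in some $\W_\gamma$ with $\gamma<\Lambda$, so the functions
$f_{\kappa+\xi}$, $\xi<\lambda$, form a scale. The $\ell_\gamma$ are distinct, so
$\mathfrak c\geq\kappa$. Let $\dot A$ name a subset of $\omega$. As in the last proof, the
skeleton of any condition extends to some $c$ with non-empty closed domain whose variants
settle all statements ``$j\in\dot A$''. Choose $r_{\sigma,m}$ with skeleton $\sigma$ that
decides $\dot A\cap m$, with value $v(\sigma,m)$. By Lemma~\ref{lem:sync}(c), some
condition with skeleton $c$ forces $\dot A\cap m=v(\sigma_m(\bar\ell),m)$ for all late
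$m$. So every real is determined by $G$ and a pair $\langle c,v\rangle\in\W$, and there
are $\kappa^{\aleph_0}=\kappa$ such pairs.
\end{proof}

\begin{lem}\label{lem:near}
Let $E\in\W_\Lambda$ be a rapid ultrafilter, and let $\alpha<\Lambda$ have cofinality
$\omega_1$. There is $e\in E$ such that for all sufficiently large $\gamma<\alpha$, almost
every element of $e$ is $f_\gamma$-close to an element of $\ell_\alpha$.
\end{lem}

\begin{proof}
Choose $e\in E$ with $|e\cap\ell_\alpha(k+1)|\leq k$ for all $k$. The function
$k\mapsto e\cap\ell_\alpha(k+1)$ is coded by a function with a bound in $\W_{\alpha+1}$.
By Proposition~\ref{prp:laver}, it is captured by a slalom of width $k+1$ in
$\W_{\alpha+1}$. So $e\subseteq^*C$ for some $C\in\W_{\alpha+1}$ with
$|C\cap[\ell_\alpha(k),\ell_\alpha(k+1))|\leq k(k+1)$ for all $k$.
Lemma~\ref{lem:mathias}(b) gives a suitable $f\in\W_\alpha$. This $f$ lies in $\W_\gamma$
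for all sufficiently large $\gamma<\alpha$, and is then dominated by $f_\gamma$.
\end{proof}

\begin{proof}[Proof of the Main Theorem for $n\geq1$]
Here $\lhd$ is the usual order. By \eqref{eq:coherence}, the filters $\F_\delta$ for limit
$\delta<\Lambda$ increase. They generate an $n$-selective filter $\F$ in $\W_\Lambda$, of
which the sets $\ell_\delta$ form a base modulo finite sets. So
$\F^0,\dots,\F^{n-1}$ are pairwise non-isomorphic Ramsey ultrafilters. Suppose that $E$ is
a $Q$-point isomorphic to none of them.

Let $\gamma<\Lambda$. Choose $e\in E$ and $A\in\F$, neither of which has two distinct
$(f_\gamma\circ f_\gamma)$-close elements. Then $f_\gamma$-closeness is a partial injection
$\pi$ from $e$ to $A$. If $\dom\pi\notin E$, remove $\dom\pi$ from $e$. Otherwise $\pi(E)$
differs from every $\F^i$, so some $e'\subseteq\dom\pi$ in $E$ satisfies
$A\setminus\pi[e']\in\F$. In both cases we obtain $e_\gamma\in E$ and a limit ordinal
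$\beta(\gamma)>\gamma$ such that $e_\gamma$ and $\ell_{\beta(\gamma)}$ are $f_\gamma$-far.

Choose an increasing sequence $\langle\gamma_\xi:\xi<\omega_1\rangle$ with
$\beta(\gamma_\xi)<\gamma_{\xi+1}$. Its supremum $\alpha$ is below $\Lambda$, because
$\lambda\geq\aleph_2$. Take $e$ and $\gamma=\gamma_\xi$ as in Lemma~\ref{lem:near}. Since
$\ell_\alpha\subseteq^*\ell_{\beta(\gamma)}$, the set $e\cap e_\gamma\in E$ is finite, a
contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem for $n=0$]
Carry out the construction with $1$-selective filters and the order of
Lemma~\ref{lem:square}. The set $\mathcal S$ remains stationary, since all later forcings
have the $\aleph_2$-c.c. Suppose that $E$ is rapid. By Lemma~\ref{lem:near} and Fodor's
lemma, there are $\gamma<\Lambda$ and a stationary set
$\mathcal T\subseteq\{\kappa+\xi:\xi\in\mathcal S\}$ such that for each
$\alpha\in\mathcal T$, almost all elements of some set in $E$ are $f_\gamma$-close to
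elements of $\ell_\alpha$. Put $f=f_\gamma\circ f_\gamma$. Any two sets in $E$ have
infinite intersection, so $\ell_\alpha$ and $\ell_{\alpha'}$ are never $f$-far for
$\alpha,\alpha'\in\mathcal T$.

Choose $\alpha'\in\mathcal T$ that is a limit of points of $\mathcal T$. Choose
$\alpha\in\mathcal T\cap\alpha'$ above some predecessor of $\alpha'$ that exceeds $\gamma$.
As $\alpha$ is $\lhd$-maximal, there are consecutive predecessors $\delta',\delta$ of
$\alpha'$ with $\gamma<\delta'<\alpha<\delta$. Then $\delta$ has cofinality $\omega$ and the
anchor $a=\delta'+1<\alpha$. Moreover, $f\in\W_a$, and $\ell_{\alpha'}\subseteq^*d_\delta$
by \eqref{eq:coherence}.

Let $x(k)$ and $d(k)$ be the numbers in the definition of $d_\delta$. For almost all $k$ we
have $d(k)\geq f_a(x(k))>f(x(k))$, so no $y\leq x(k)$ is $f$-close to $d(k)$. Next, the
conditions in $\PP_\delta$ whose domain is closed, has top $\delta$ and contains $\alpha$
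are dense. Apply Lemma~\ref{lem:sync}(b) to them, with
$B^m_\alpha=\{y:y>f(\sh(m))\}$ and all other sets equal to $\omega$. We see that for almost
all $k$, every element of $\ell_\alpha$ above $x(k)$ exceeds $f(d(k))$. Hence $\ell_\alpha$
and $d_\delta$ are $f$-far. So are $\ell_\alpha$ and $\ell_{\alpha'}$, a contradiction.
\end{proof}

\section{Open Problems}

Our models satisfy $\mathfrak b=\mathfrak d$, so their dominating number is regular. The
construction says nothing about the remaining case.

\begin{problem}
Can the number of $Q$-points be finite and positive while $\mathfrak d$ is singular?
\end{problem}

A model with finitely many $Q$-points and no $P$-points must satisfy
$\aleph_2\leq\mathfrak d<\mathfrak c$, because $\mathfrak d=\mathfrak c$ implies that
$P$-points exist (see~\cite{blass}). The Main Theorem shows that these inequalities are
compatible with any finite number of $Q$-points, but the $Q$-points it produces are
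$P$-points.

\begin{problem}
Can the number of $Q$-points be finite and positive while there are no $P$-points?
\end{problem}

\begin{thebibliography}{99}

\bibitem{blass}
Andreas Blass.
Combinatorial cardinal characteristics of the continuum.
In {\em Handbook of Set Theory}, pages 395--489. Springer, 2010.

\bibitem{FSS}
Saka\'e Fuchino, Saharon Shelah, and Lajos Soukup.
Sticks and clubs.
{\em Annals of Pure and Applied Logic}, 90:57--77, 1997.

\bibitem{gitik}
Moti Gitik.
Prikry-type forcings.
In {\em Handbook of Set Theory}, pages 1351--1447. Springer, 2010.

\bibitem{HHO}
Lorenz Halbeisen, Silvan Horvath, and Tan \"Ozalp.
There may be exactly $n$ $Q$-points.
arXiv:2507.15123, 2025.

\bibitem{HHS}
Lorenz Halbeisen, Silvan Horvath, and Saharon Shelah.
A unique $Q$-point and infinitely many near-coherence classes of ultrafilters.
arXiv:2505.17960, 2025.

\bibitem{HS}
Neil Hindman and Dona Strauss.
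{\em Algebra in the Stone--\v Cech Compactification}.
Second edition, De Gruyter, 2012.

\bibitem{HO}
Silvan Horvath and Tan \"Ozalp.
On the number of $Q$-points.
arXiv:2608.08223, 2026.

\bibitem{JS}
Haim Judah and Saharon Shelah.
$Q$-sets, Sierpi\'nski sets, and rapid filters.
{\em Proceedings of the American Mathematical Society}, 111(3):821--832, 1991.

\bibitem{mildenberger}
Heike Mildenberger.
Exactly two and exactly three near-coherence classes.
{\em Journal of Mathematical Logic}, 24(1):2350003, 2024.

\bibitem{millan}
Andres Mill\'an.
A note about special ultrafilters on $\omega$.
{\em Topology Proceedings}, 31:219--226, 2007.

\bibitem{miller}
Arnold W. Miller.
There are no $Q$-points in Laver's model for the Borel conjecture.
{\em Proceedings of the American Mathematical Society}, 78(1):103--106, 1980.

\bibitem{shelah}
Saharon Shelah.
Long iterations for the continuum.
arXiv:math/0112238, 2001.

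\bibitem{SS}
Saharon Shelah and Otmar Spinas.
The distributivity numbers of finite products of $\mathcal P(\omega)/\mathrm{fin}$.
{\em Fundamenta Mathematicae}, 158(1):81--93, 1998.

\end{thebibliography}

\end{document}
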